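\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Kcl}{Kcl}
\DeclareMathOperator{\Krk}{Krk}

\begin{document}
\title{Involving $S_\infty$ and classifying $=^+$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54H05, 54H11; Secondary 03E15, 03C15}
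\keywords{Polish group, Borel reduction, countable structure, closure operator, Baire category}

\begin{abstract}
Allison proved that a non-Archimedean Polish group involves $S_\infty$ exactly when it classifies the equivalence relation $=^+$, and that this can be detected by closure operators, by an ordinal rank, and by support functions.
We give a short, self-contained proof of the whole theorem.

The main new point is that a Borel reduction of $=^+$ attaches a graph on $\omega$ to each finite subset of the underlying structure, and the vertices of finite degree form the required support.
The proof needs neither a least-support lemma nor a generalization of Fra\"{i}ss\'{e} theory.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure a classification problem is to ask which groups can supply complete invariants for it.
For equivalence relations $E$ and $F$ on Polish spaces, write $E \le_B F$ if some Borel map $f$ satisfies $x \mathrel{E} x' \iff f(x) \mathrel{F} f(x')$.
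A Polish group $G$ \textbf{classifies} $E$ if $E \le_B E^G_Y$, where $E^G_Y$ is the orbit equivalence relation of some continuous action of $G$ on a Polish space $Y$.
A basic test case is the relation $=^+$ on $\R^\omega$, which holds between two sequences when they have the same range.

We are concerned with the non-Archimedean Polish groups, that is, the automorphism groups of countable structures.
Hjorth \cite{Hjorth1999} showed that a group with a compatible complete left-invariant metric cannot classify $=^+$.
By work of Deissler \cite{Deissler} and Gao \cite{Gao1998}, the existence of such a metric on an automorphism group is detected by an ordinal rank on the structure.

At the other extreme are the groups that \textbf{involve} $S_\infty$, meaning that some closed subgroup has a continuous homomorphism onto the group $S_\infty$ of permutations of $\omega$.
Hjorth \cite{Hjorth2001} related this property to Vaught's conjecture on analytic sets, and Laskowski and Ulrich \cite{LU1} related it to Borel complete expansions.
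It holds for the automorphism group of a Fra\"{i}ss\'{e} limit with disjoint amalgamation, by a coloring argument of Hjorth \cite{Hjorth2002} and Baldwin, Friedman, Koerwien and Laskowski \cite{BFKL}.

Allison connected these two lines of work in the main theorem of \cite{Allison}.
The notions in (2)--(5) are recalled in Sections \ref{sec:closure}--\ref{sec:support}.

\begin{theorem}[Allison]\label{thm:main}
For a countable structure $\mcM$ in a countable language and $G = \Aut(\mcM)$, the following are equivalent:
\begin{enumerate}
\item $G$ does not involve $S_\infty$;
\item every disjointifying closure operator on $M$ is trivial;
\item $\Krk(\mcM) < \infty$;
\item $\Krk(\mcM) < \omega_1$;
\item there is no nontrivial indiscernible support function on $\mcM$;
\item $G$ does not classify $=^+$.
\end{enumerate}
\end{theorem}

The word ``nontrivial'' in (5) is left implicit in the introduction of \cite{Allison} and is explicit in its last section.
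It is needed, since constant support functions are indiscernible.

The only earlier proof we know is Allison's.
We keep its definitions and its cycle of implications, and replace its two longest steps.

The first is the passage from a reduction of $=^+$ to a support function.
In \cite{Allison} the supports of a finite set are shown to be closed under intersection, using an orbit continuity lemma and a factorization of permutations through involutions.
A limit argument then shows that least supports are nontrivial.
Here the support is defined outright, as the set of vertices of finite degree in a graph.
Indiscernibility comes from the fact that the edges of a connected graph, viewed as transpositions, generate all finitary permutations of its vertices.
Finiteness and nontriviality are two applications of one short category lemma.

The second is the passage from a closure operator to involving $S_\infty$.
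For this, \cite{Allison} develops a Fra\"{i}ss\'{e} theory of strong substructures, builds a colored limit, and identifies its reduct with $\mcM$.
We keep Allison's idea of a null color, but color whole closed subsets of $\mcM$ itself.
The extension relation is then plain inclusion, and one back-and-forth argument suffices.

The rank arguments (Section \ref{sec:rank} and Proposition \ref{prop:support_rank}) are shortened forms of Allison's.
No result of \cite{Allison} is assumed, and the only outside tools are the textbook theorems in Fact \ref{fact:classical}.
We do not treat the supplement on generic ergodicity at the end of \cite{Allison}, which is not part of Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Automorphism groups}

Fix a countable structure $\mcM$ with universe $M$, and let $G = \Aut(\mcM)$.
The letters $A, B, C$ always denote finite subsets of $M$.
We abbreviate $A \cup B$ to $AB$ and $A \cup \{b\}$ to $Ab$.
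The pointwise stabilizers $G_A$ have countable index and form a neighborhood basis at the identity.
We write $a' \cong_C a$ if $a' = g(a)$ for some $g \in G_C$, and $A' \cong_C A$ if $A' = g[A]$ for some $g \in G_C$.

\subsection{Groups involving $S_\infty$ classify $=^+$}

The next statement also follows from a general theorem of Mackey and Hjorth, but it has a direct proof.
The coloring of tuples used here is closely related to the absolutely indiscernible sets of \cite{LU2}.

\begin{proposition}\label{prop:classifies}
If $G$ involves $S_\infty$, then $G$ classifies $=^+$.
\end{proposition}

\begin{proof}
Let $H \le G$ be closed and $\pi : H \to S_\infty$ a continuous surjective homomorphism.
By continuity there is a tuple $\bar a \in M^k$ such that $\pi(h)(0) = 0$ whenever $h \in H$ fixes $\bar a$.
So $c(h\bar a) = \pi(h)(0)$ defines a surjection $c : H\bar a \to \omega$, with $c \circ h = \pi(h) \circ c$ for all $h \in H$.

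For $x \in \R^\omega$, let $\hat x$ be the sequence $e^{x_0}, -1, e^{x_1}, -2, \dots$ with repetitions deleted.
Let $F(x) \in \R^{M^k}$ equal $\hat x \circ c$ on $H \bar a$ and $0$ elsewhere.
The map $F$ is Borel, and $G$ acts continuously on $\R^{M^k}$ by permuting coordinates.
The positive values of $F(x)$ are exactly the numbers $e^{x_n}$, so if $F(x)$ and $F(x')$ lie in one orbit then $x =^+ x'$.
Conversely, if $x =^+ x'$ then $\hat x = \hat x' \circ \pi(h)$ for some $h \in H$, and hence $F(x) = F(x') \circ h$.
\end{proof}

\subsection{A Baire category lemma}

Let $\sigma(\mathbf{\Sigma}^1_1)$ be the $\sigma$-algebra generated by the analytic sets.

\begin{fact}[{\cite[8.41, 21.6, 18.1]{Kechris}}]\label{fact:classical}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}
\item (Kuratowski--Ulam) If $S \subseteq X \times Y$ is comeager in an open box $U \times W$, then the section $S_x$ is comeager in $W$ for comeager many $x \in U$.
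\item (Lusin--Sierpi\'nski) Every set in $\sigma(\mathbf{\Sigma}^1_1)$ has the Baire property.
\item (Jankov--von Neumann) If $R \subseteq Y \times X$ is analytic, there is a $\sigma(\mathbf{\Sigma}^1_1)$-measurable map $\psi$, defined on the projection of $R$ to $Y$, whose graph is contained in $R$.
\end{enumerate}
\end{fact}

The following lemma isolates the category argument behind the orbit continuity lemma of Hjorth \cite{HjorthBook} and Lupini and Panagiotopoulos \cite{LP}.

\begin{lemma}\label{lem:cover}
Let $X$ be a Polish space, $K$ a non-Archimedean Polish group, and $\mcS$ a countable cover of $X \times K$ by sets with the Baire property.
Then there is a comeager $\Omega \subseteq X$ with the following property.
For each $x \in \Omega$ there are $S \in \mcS$, an open $U \ni x$ and an open subgroup $V \le K$ such that
\[
\forall z \in U \cap \Omega \quad \forall v \in V \quad \exists k \in K \qquad (z, k) \in S \ \text{ and } \ (x, kv) \in S.
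\]
\end{lemma}

\begin{proof}
Fix countable bases for $X$ and $K$, the latter consisting of left cosets of open subgroups.
Call a basic box $U \times W$ \emph{good} if some $S \in \mcS$ is comeager in it, and fix one such $S$ for each good box.
Every nonempty open set contains a good box, so the sides $U$ of the good boxes have dense union.
For each good box, remove from this union the meager set of $z \in U$ for which $S_z$ is not comeager in $W$.
Let $\Omega$ be what remains.
If $U \times k_0V$ is good, $x, z \in U \cap \Omega$ and $v \in V$, then $S_z$ and $S_x v^{-1}$ are both comeager in $k_0V$.
Take $k$ in their intersection.
\end{proof}

\section{From disjoint amalgamation to involving $S_\infty$}\label{sec:closure}

\subsection{Disjointifying closure operators}

A \emph{closure operator} on $M$ is a monotone idempotent map $\cl : \mathcal{P}(M) \to \mathcal{P}(M)$ with $D \subseteq \cl(D)$ for all $D$.
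It is \emph{trivial} if $\cl(\emptyset) = M$, and \emph{invariant} if it commutes with every $g \in G$.
It has \emph{finite character} if $\cl(D)$ is always the union of the closures of the finite subsets of $D$.
Write
\[
A \perp_C B \quad \text{iff} \quad A \cap \cl(CB) \subseteq \cl(C) \ \text{ and } \ B \cap \cl(CA) \subseteq \cl(C).
\]
An invariant closure operator of finite character is \textbf{disjointifying} if, whenever $C \subseteq A \cap B$, there is $g \in G_C$ with $g[A] \perp_C B$.

\subsection{Rich colorings}

\begin{theorem}\label{thm:involve}
If there is a nontrivial disjointifying closure operator $\cl$ on $M$, then $G$ involves $S_\infty$.
\end{theorem}

\begin{proof}
A \emph{condition} is a function $q : \cl(A) \to \omega$, with $A$ finite, which is zero at all but finitely many points.
There are countably many conditions.

\begin{claim}\label{claim:amalgam}
If the conditions $q$ and $r$ are defined and equal on $\cl(C)$, then for some $g \in G_C$ there is a condition extending both $q \circ g^{-1}$ and $r$.
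\end{claim}

\begin{proof}
Enlarging $C$ within $\cl(C)$, assume that $q$ vanishes on $\cl(C) \setminus C$.
Choose $A, B \supseteq C$ such that $q$ has domain $\cl(A)$ and vanishes off $A$, and $r$ has domain $\cl(B)$ and vanishes off $B$.
Take $g \in G_C$ with $g[A] \perp_C B$.
On $\cl(C)$ we have $q \circ g^{-1} = q = r$.
Any other point of $\cl(g[A]) \cap \cl(B)$ lies in neither $g[A]$ nor $B$, so both $q \circ g^{-1}$ and $r$ vanish there.
Thus their union is a function, which we extend by zeros to $\cl(g[A] \cup B)$.
\end{proof}

Call $c : M \to \omega$ \textbf{rich} if it vanishes on $\cl(\emptyset)$ and, for every $C$,
\begin{itemize}
\item $c \res \cl(C)$ is a condition, and
\item for each condition $q \supseteq c \res \cl(C)$ there is $g \in G_C$ with $q \subseteq c \circ g$.
\end{itemize}

A rich coloring exists.
To build one, list all pairs $(C_n, q_n)$ of a finite set and a condition, and let $p_0$ be zero on $\cl(\emptyset)$.
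Given $p_n$, extend it by zeros to a condition $r$ defined on $\cl(C_n)$.
If $q_n \supseteq r \res \cl(C_n)$, use Claim \ref{claim:amalgam} to get $g \in G_{C_n}$ and a condition $p_{n+1} \supseteq r \cup (q_n \circ g^{-1})$.
Otherwise put $p_{n+1} = r$.
Then $\bigcup_n p_n$ is rich.

\begin{claim}\label{claim:unique}
If $c$ and $d$ are rich, then $d \circ g = c$ for some $g \in G$.
\end{claim}

\begin{proof}
Call $(g, A)$ a \emph{match} if $g \in G$ and $d \circ g = c$ on $\cl(A)$.
The pair $(1, \emptyset)$ is a match.
Let $(g, A)$ be a match and $B \supseteq A$.
The condition $(c \res \cl(B)) \circ g^{-1}$ extends $d \res \cl(g[A])$, so it is contained in $d \circ h$ for some $h \in G_{g[A]}$.
Then $(hg, B)$ is a match, and $hg$ agrees with $g$ on $A$.
Exchanging $c$ and $d$, we can likewise enlarge $g[A]$.
So there are matches $(g_n, A_n)$ for which the maps $g_n \res A_n$ increase to a permutation of $M$.
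This permutation is the required automorphism.
\end{proof}

Fix a rich $c$.
It takes every value $n > 0$: choose $a \notin \cl(\emptyset)$ and apply richness, with $C = \emptyset$, to the condition on $\cl(\{a\})$ which is $n$ at $a$ and zero elsewhere.
Let $H$ be the closed group of all $h \in G$ that preserve the set $c^{-1}(0)$ and the equivalence relation $c(a) = c(b)$.
Equivalently, $h \in H$ when $c \circ h = \sigma_h \circ c$ for some (unique) $\sigma_h \in S_\infty$ fixing $0$.
The map $h \mapsto \sigma_h$ is a continuous homomorphism.
If $\sigma \in S_\infty$ fixes $0$, then $\sigma \circ c$ is also rich, so $\sigma = \sigma_h$ for some $h$ by Claim \ref{claim:unique}.
Hence $H$ maps onto the stabilizer of $0$, which is isomorphic to $S_\infty$.
\end{proof}

\section{The rank function and its closure operator}\label{sec:rank}

\subsection{The rank}

Following \cite{Allison}, declare $\Krk(a, B) \le 0$ if $G_B$ fixes $a$.
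For $\alpha > 0$, declare $\Krk(a, B) \le \alpha$ if one of the following holds:
\begin{enumerate}
\item[(a)] for some $c \in M$, every $c' \cong_B c$ satisfies $\Krk(a, Bc') < \alpha$;
\item[(b)] every $a' \cong_B a$ satisfies $\Krk(a, Ba') < \alpha$ or $\Krk(a', Ba) < \alpha$.
\end{enumerate}
The \textbf{rank} $\Krk(a, B)$ is the least such $\alpha$, or $\infty$ if there is none, and $\Krk(\mcM) = \sup_{a \in M} (\Krk(a, \emptyset) + 1)$.

By induction, the rank is $G$-invariant and does not increase when $B$ is enlarged.
Also by induction, every rank other than $\infty$ is countable, because (a) and (b) each refer to only countably many smaller ranks.
In particular,
\begin{equation}\label{eq:countable}
\Krk(\mcM) < \infty \iff \Krk(\mcM) < \omega_1.
\end{equation}

For $D \subseteq M$, let $\Kcl(D)$ be the set of all $a$ with $\Krk(a, B) < \infty$ for some finite $B \subseteq D$.
This operator is monotone, invariant and of finite character, and $D \subseteq \Kcl(D)$.
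For finite $B$ we have $a \in \Kcl(B)$ iff $\Krk(a, B) < \infty$.
Negating (a) and (b), we see that whenever $a \notin \Kcl(B)$:
\begin{enumerate}
\item[(A)] for each $c \in M$ there is $c' \cong_B c$ with $a \notin \Kcl(Bc')$;
\item[(B)] there is $a' \cong_B a$ with $a \notin \Kcl(Ba')$ and $a' \notin \Kcl(Ba)$.
\end{enumerate}

\subsection{The disjointifying property}

\begin{lemma}\label{lem:idempotent}
If $a \in \Kcl(B)$, then $\Kcl(Ba) = \Kcl(B)$.
Consequently $\Kcl$ is a closure operator.
\end{lemma}

\begin{proof}
Induct on $\alpha = \Krk(a, B)$, for all $a$ and $B$ at once.
Let $b \notin \Kcl(B)$. We show that $b \notin \Kcl(Ba)$.
If $\alpha = 0$, this is (A) for $b$ with $c = a$.
If (a) holds with witness $c$, use (A) to get $c' \cong_B c$ with $b \notin \Kcl(Bc')$.
By induction $\Kcl(Bc') = \Kcl(Bc'a) \supseteq \Kcl(Ba)$, and we are done.

Suppose (b) holds.
By invariance, any two elements of the $G_B$-orbit of $a$ can be named $a_1, a_2$ so that $\Krk(a_1, Ba_2) < \alpha$.
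By induction $\Kcl(Ba_1) \subseteq \Kcl(Ba_2a_1) = \Kcl(Ba_2)$.
So the sets $\Kcl(Ba')$, for $a' \cong_B a$, form a $G_B$-invariant chain.
Assume that $b \in \Kcl(Ba)$.
By (B), take $b' \cong_B b$ with $b' \notin \Kcl(Bb)$ and $b \notin \Kcl(Bb')$.
By (A), take $a' \cong_{Bb} a$ with $b' \notin \Kcl(Bba')$.
Then $\Kcl(Ba')$ contains $b$ but not $b'$.
Since $b'$ also lies in a member of the chain, the same argument gives a member containing $b'$ but not $b$.
This is impossible in a chain.

Adding points one at a time, we get $\Kcl(BA) = \Kcl(B)$ whenever $A \subseteq \Kcl(B)$.
Idempotence follows by finite character.
\end{proof}

In the rest of this section, $\perp$ refers to $\Kcl$.

\begin{lemma}\label{lem:points}
If $a, b \notin \Kcl(C)$, then there are $a' \cong_C a$ and $b' \cong_C b$ with $a' \notin \Kcl(Cb')$ and $b' \notin \Kcl(Ca')$.
\end{lemma}

\begin{proof}
By (A) we may assume that $b \notin \Kcl(Ca)$.
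We may then assume that $a \in \Kcl(Cb)$, as otherwise $a$ and $b$ work.
By (B), take $a' \cong_C a$ with $a \notin \Kcl(Ca')$ and $a' \notin \Kcl(Ca)$.
By (A), take $b' \cong_{Ca} b$ with $a' \notin \Kcl(Cab')$.
Since $a$ belongs to $\Kcl(Cb')$ but not to $\Kcl(Ca')$, we have $b' \notin \Kcl(Ca')$.
\end{proof}

\begin{theorem}\label{thm:Kcl}
The closure operator $\Kcl$ is disjointifying.
It is nontrivial if $\Krk(\mcM) = \infty$.
\end{theorem}

\begin{proof}
The second assertion holds by definition.
For the first, we show by induction on $|A| + |B|$ that for all $A, B, C$ there is $g \in G_C$ with $g[A] \perp_C B$.
This statement is symmetric in $A$ and $B$, and is unaffected by deleting points of $\Kcl(C)$ from them.
So we may assume that $A$ and $B$ are nonempty and disjoint from $\Kcl(C)$.

Suppose that $A_0 = A \cap \Kcl(Ca)$ is a proper subset of $A$ for some $a \in A$.
Put $A_1 = A \setminus A_0$, and note that $A_1$ is disjoint from $\Kcl(CA_0) = \Kcl(Ca)$.
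By induction we can move $A$ by an element of $G_C$ so that $A_0 \perp_C B$, and then by an element of $G_{CA_0}$ so that also $A_1 \perp_{CA_0} B$.
Now
\begin{gather*}
A_0 \cap \Kcl(CB) \subseteq \Kcl(C), \qquad A_1 \cap \Kcl(CB) \subseteq A_1 \cap \Kcl(CA_0) = \emptyset, \\
B \cap \Kcl(CA) \subseteq B \cap \Kcl(CA_0) \subseteq \Kcl(C),
\end{gather*}
so $A \perp_C B$.

By symmetry, the remaining case is that $\Kcl(Ca) = \Kcl(CA)$ for all $a \in A$ and $\Kcl(Cb) = \Kcl(CB)$ for all $b \in B$.
By Lemma \ref{lem:points} we can move $A$ by an element of $G_C$ so that neither of these two closed sets contains the other.
A point of $A \cap \Kcl(CB)$ or of $B \cap \Kcl(CA)$ would force such an inclusion, so $A \perp_C B$.
\end{proof}

\section{Support functions}\label{sec:support}

A \textbf{support function} on $\mcM$ assigns to each finite $A \subseteq M$ a finite set $\supp(A) \subseteq \omega$, in such a way that $A \subseteq B$ implies $\supp(A) \subseteq \supp(B)$.
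It is \textbf{nontrivial} if one of these inclusions is strict, that is, if it is not constant.
It is \textbf{indiscernible} if, whenever $A \subseteq B$ and $v \subseteq \omega$ satisfy $\supp(A) \subseteq v$ and $|v| = |\supp(B)|$, there is $B' \cong_A B$ with $\supp(B') = v$.

\begin{proposition}\label{prop:support_rank}
If $\Krk(\mcM) < \infty$, then every indiscernible support function on $\mcM$ is constant.
\end{proposition}

\begin{proof}
Every $\Krk(a, B)$ is an ordinal, and we show by induction on it that $w = \supp(Ba)$ equals $\supp(B)$.
By indiscernibility, for each $c \in M$ there is $c^* \cong_B c$ with
\[
|\supp(Bc^*)| = |\supp(Bc)| \quad \text{and} \quad \supp(Bc^*) \cap w = \supp(B).
\]
So it suffices to find $c$ with $w \subseteq \supp(Bc^*)$.
If the rank is $0$, then $a^* = a$, and $c = a$ works.
If (a) holds with witness $c$, then $w \subseteq \supp(Bc^*a) = \supp(Bc^*)$ by induction.
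If (b) holds, then by induction $\supp(Baa^*)$ equals either $\supp(Ba^*)$ or $w$.
Thus one of the last two sets contains the other, and they are equal because they have the same size.
\end{proof}

\subsection{Reading a support function off a Borel reduction}

\begin{theorem}\label{thm:support}
If $G$ classifies $=^+$, then there is a nontrivial indiscernible support function on $\mcM$.
\end{theorem}

The proof occupies this subsection.
Fix a Borel reduction of $=^+$ to $E^G_Y$.
Let $X = \R^\omega$, and for $z \in X$ put $[z] = \{z_n + q : n \in \omega,\ q \in \Q\}$.
Listing the numbers $z_n + q$ in a fixed order of the pairs $(n, q)$ and applying the reduction, we get a Borel map $f : X \to Y$ such that
\begin{equation}\label{eq:reduction}
f(z') \in G \cdot f(z) \iff [z'] = [z].
\end{equation}

As in \cite{Allison}, we use a wreath product.
Give $\Q$ the discrete topology and let $\Gamma = \Q^\omega \rtimes S_\infty$ act on $X$ by $((r, \sigma) z)_n = z_{\sigma^{-1}(n)} + r_n$.
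This is a continuous action of a non-Archimedean Polish group, and it preserves $[z]$.

For $m \ne n$, an \textbf{$\{m,n\}$-swap} is an element $\tau \in \Gamma$ which, for some fixed $q \in \Q$, replaces $z_m$ by $z_n + q$ and $z_n$ by $z_m - q$, and changes no other coordinate.
There are countably many swaps.
Letting $q \to z_m - z_n$, we see that $\{m,n\}$-swaps move any given $z$ to points arbitrarily close to $z$.
The $\{m,n\}$-swaps are exactly the involutions in $\Gamma$ whose permutation part is the transposition $(m\,n)$.
Hence conjugation by $(r, \sigma)$ turns them into $\{\sigma(m), \sigma(n)\}$-swaps.

Here is the main definition.
For $z \in X$ and finite $A \subseteq M$, let $\mcE_z(A)$ be the graph on $\omega$ in which $m \ne n$ are adjacent iff there are $\{m,n\}$-swaps $\tau_i$ with
\[
\tau_i z \to z \quad \text{and} \quad f(\tau_i z) \in G_A \cdot f(z) \text{ for all } i.
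\]
Let $s_z(A)$ be the set of vertices of finite degree in $\mcE_z(A)$.
Enlarging $A$ can only remove edges, so $s_z$ is monotone.
We show that $s_x$ is the required function for generic $x$.

We apply Lemma \ref{lem:cover} to two kinds of covers.
First, for each $A$, the countably many analytic sets
\[
S_{A, g} = \{(z, \gamma) : f(z) \in G_A g \cdot f(\gamma z)\} \qquad (g \in G)
\]
cover $X \times \Gamma$, by \eqref{eq:reduction}.
Second, uniformize the analytic set $\{(g \cdot f(z), z) : g \in G,\ z \in X\}$ by a map $\psi$ as in Fact \ref{fact:classical}(3).
By \eqref{eq:reduction} we have $[\psi(g \cdot f(z))] = [z]$, so the sets
\[
T_{n, q} = \{(z, g) : \psi(g \cdot f(z))_0 = z_n + q\} \qquad (n \in \omega,\ q \in \Q)
\]
cover $X \times G$.
They lie in $\sigma(\mathbf{\Sigma}^1_1)$, since $(z, g) \mapsto g \cdot f(z)$ is Borel.

Choose a comeager set $\Omega \subseteq X$ such that:
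\begin{enumerate}
\item[(i)] the conclusion of Lemma \ref{lem:cover} holds for each of these covers;
\item[(ii)] the coordinates of each $z \in \Omega$ are distinct modulo $\Q$;
\item[(iii)] the sets $\{z : f(\tau z) \in gG_A \cdot f(z)\}$ and $\{z : s_z(A) = u\}$ meet $\Omega$ in relatively open sets, for all swaps $\tau$, all $g \in G$, and all finite $A \subseteq M$ and $u \subseteq \omega$;
\item[(iv)] $\Omega$ is invariant under swaps.
\end{enumerate}
This is possible.
There are countably many sets in (iii).
Those of the first kind are analytic, and those of the second kind are countable Boolean combinations of those of the first kind and open sets.
So each agrees with an open set on a comeager set.
Properties (i)--(iii) pass to subsets, so we obtain (iv) by intersecting the translates under the countable group generated by the swaps.

Fix $x \in \Omega$.

\begin{claim}\label{claim:finite}
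For every $A$, the set $s_x(A)$ is finite, and $\mcE_x(A)$ induces a connected graph on its complement.
\end{claim}

\begin{proof}
Let $S_{A,g}$, $U$ and $V$ be given by Lemma \ref{lem:cover} at $x$.
For some $l$, the open subgroup $V$ contains all $\{m,n\}$-swaps with $m, n \ge l$.
Let $\tau$ be such a swap with $z = \tau x \in U$.
Then for some $\gamma \in \Gamma$, both $(z, \gamma)$ and $(x, \gamma\tau)$ lie in $S_{A,g}$.
This says that $f(z)$ and $f(x)$ both lie in $G_A g \cdot f(\gamma z)$, so $f(z) \in G_A \cdot f(x)$.
Hence any two vertices $\ge l$ are adjacent.
The claim follows, since every vertex of infinite degree has a neighbor $\ge l$.
\end{proof}

\begin{claim}\label{claim:nontrivial}
The support function $s_x$ is nontrivial.
\end{claim}

\begin{proof}
By \eqref{eq:reduction} the graph $\mcE_x(\emptyset)$ is complete, so $s_x(\emptyset) = \emptyset$.
Let $T_{n,q}$, $U$ and $V$ be given by Lemma \ref{lem:cover} at $x$, and choose $A$ with $G_A \subseteq V$.
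We show that $n$ is isolated in $\mcE_x(A)$, so that $n \in s_x(A)$.
Otherwise there is an $\{m,n\}$-swap $\tau$ with $z = \tau x \in U$ and $f(z) = v \cdot f(x)$ for some $v \in G_A$.
Take $g \in G$ with $(z, g), (x, gv) \in T_{n,q}$.
Then
\[
z_n + q = \psi(g \cdot f(z))_0 = \psi(gv \cdot f(x))_0 = x_n + q.
\]
But $z_n \in x_m + \Q$, which contradicts (ii).
\end{proof}

\begin{claim}\label{claim:transport}
Let $z \in \Omega$, let $\tau$ be an $\{m,n\}$-swap, and suppose that $f(\tau z) = g \cdot f(z)$.
Then for every $B$, the transposition $\sigma = (m\,n)$ maps $s_z(B)$ onto $s_{\tau z}(g[B])$.
\end{claim}

\begin{proof}
Let the swaps $\tau_i$ witness an edge $e$ of $\mcE_z(B)$.
The points $\tau_i z$ lie in $\Omega$ and converge to $z$.
So by (iii), for all large $i$,
\[
f(\tau\tau_i z) \in gG_B \cdot f(\tau_i z) = gG_B \cdot f(z) = G_{g[B]} \cdot f(\tau z).
\]
Since $(\tau\tau_i\tau^{-1})\tau z = \tau\tau_i z \to \tau z$, the swaps $\tau\tau_i\tau^{-1}$ witness that $\sigma[e]$ is an edge of $\mcE_{\tau z}(g[B])$.
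The same argument, with $\tau z$, $g^{-1}$, $g[B]$ in place of $z$, $g$, $B$, gives the converse.
Thus $\sigma$ is an isomorphism between the two graphs, and it preserves degrees.
\end{proof}

\begin{claim}
The support function $s_x$ is indiscernible.
\end{claim}

\begin{proof}
Let $A \subseteq B$ and put $\mcV = \{s_x(B') : B' \cong_A B\}$.
We first show that $\mcV$ is closed under $\sigma = (m\,n)$ whenever $m$ and $n$ are adjacent in $\mcE_x(A)$.
Given $B' \cong_A B$, choose an $\{m,n\}$-swap $\tau$ and $g \in G_A$ with $f(\tau x) = g \cdot f(x)$.
By (iii) we can take $\tau x$ so close to $x$ that $s_{\tau x}(B') = s_x(B')$.
Claim \ref{claim:transport} then gives $\sigma[s_x(B')] = s_x(g^{-1}[B']) \in \mcV$.

By Claim \ref{claim:finite}, the group generated by these transpositions contains every finitary permutation of $\omega \setminus s_x(A)$.
As $s_x(B) \in \mcV$, it follows that $\mcV$ contains every $v \supseteq s_x(A)$ with $|v| = |s_x(B)|$.
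\end{proof}

This proves Theorem \ref{thm:support}.

\subsection{Closing the cycle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:involve} gives $(1) \Rightarrow (2)$, and Theorem \ref{thm:Kcl} gives $(2) \Rightarrow (3)$.
The equivalence $(3) \Leftrightarrow (4)$ is \eqref{eq:countable}.
Proposition \ref{prop:support_rank} gives $(3) \Rightarrow (5)$, Theorem \ref{thm:support} gives $(5) \Rightarrow (6)$, and Proposition \ref{prop:classifies} gives $(6) \Rightarrow (1)$.
\end{proof}

\end{document}
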